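\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent\textsc{#1. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textsc{Frictions Are Necessary in Almost Every\\ Large Marriage Market}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decentralized matching process is frictionless if it satisfies a mutually optimal blocking pair whenever there is one. Two small examples in the literature show that such a process can cycle forever. We show that this is the typical outcome. Draw a market with $n$ men and $n$ women from the uniform distribution, or from any logit model with bounded systematic utilities. With probability tending to one, the market has the following property: from every matching that a positive fraction of the pairs block, the random frictionless process ever reaches stability with probability at most $e^{-cn}$. Instead, a vanishing fraction of the players rematch forever while a positive fraction of all pairs block forever. Any positive friction restores convergence with probability one. In particular, a frictionless market almost never recovers from an unanticipated experience that redraws the preferences of a small share of each side.

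\medskip
\noindent\textbf{Keywords:} Decentralized matching, random paths to stability, frictions, large random markets.

\noindent\textbf{JEL-Classifications:} C78, C73, D83.
\end{abstract}

\section{Introduction}

Most marriages and most jobs are arranged without a clearinghouse. Economists nevertheless predict that such markets end up in a stable matching. The usual justification is the theorem of Roth and Vande Vate (1990): if randomly chosen blocking pairs keep matching, the market becomes stable with probability one. The randomness in this theorem includes poorly chosen matches. A man and a woman who are each other's best opportunity may fail to meet, and one of them may settle for somebody else.

Schipper and Zhang (2025) ask what happens without this friction. In their unperturbed process, two players who are each other's best blocking partners always take precedence. They exhibit a market with four men and four women in which the process cycles forever, and they report that Rudov (2024) independently found one with five of each. They conclude that decentralized markets need frictions to reach stability.

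How much weight can two examples bear? The conclusion matters for economics only if it holds in markets that nobody designed for the purpose, and there are good reasons for doubt. In noncooperative games with many players, the known counterexamples to the convergence of adaptive play are atypical (Johnston et al., 2023). In a large random marriage market, no eight players rank one another above everybody else, so the example does not appear as a self-contained submarket. Moreover, the frictionless process makes a random choice whenever no mutually optimal pair exists, and this might be enough to find a stable matching eventually.

We show that the conclusion holds in almost every large market. Theorem~\ref{thm:main} in Section~\ref{sec:model} says that the frictionless process \emph{never} reaches a stable matching, except with exponentially small probability. It does not come close either: a positive fraction of all pairs block at every date. The theorem holds simultaneously for all initial matchings that are blocked by a given positive fraction of the pairs. It allows preferences that are correlated through bounded systematic utilities, any rule for choosing among mutually optimal pairs, and any bounded bias in the remaining choices. With an arbitrarily small friction the same markets stabilize almost surely. Thus the probability of convergence jumps from one to nearly zero when frictions vanish.

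The proof compares two rare events. After collecting properties of random markets in Section~\ref{sec:random}, we show in Section~\ref{sec:far} that approaching stability takes exponentially many random choices. In Section~\ref{sec:near} we show that, wherever the process is in the meantime, only $n^{1-c}$ particular choices separate it from a permanent cycle. These choices give good partners to everybody whom eight selected players would like to have. The eight are then left with one another, and they play out the example of Schipper and Zhang. The cycle is far easier to find than a stable matching, so the process finds it first. Since the process may run long enough to inspect all preferences many times, we cannot draw preferences as it goes along. Every estimate has to hold for all relevant matchings at once.

In Section~\ref{sec:shock} we apply the theorem to unanticipated experiences. Section~\ref{sec:discussion} discusses the assumptions and the related literature.

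\section{Decentralized Matching without Frictions\label{sec:model}}

There are $n$ men and $n$ women. Each player $i$ assigns a \emph{score} $X_i(j)\ge 0$ to each player $j$ on the other side and prefers lower scores. One may think of scores as ranks. There are no ties, and we put $X_i(i)=\infty$, so that every partner is acceptable. At a matching $\mu$, the \emph{current score} of $i$ is $X_i(\mu(i))$, where $\mu(i)=i$ if $i$ is single. A man and a woman \emph{block} $\mu$ if each strictly prefers the other to his or her current situation, and $\mu$ is \emph{stable} if no pair blocks it. To \emph{satisfy} a blocking pair is to match its members and leave their former partners single. We often use the fact that a player's current score can fall only when that player belongs to the satisfied pair.

\subsection{The Frictionless Process}

Say that $j$ is \emph{available} to $i$ at $\mu$ if they are on opposite sides and $X_j(i)\le X_j(\mu(j))$. One's own partner is available, and so is every single player on the other side. Hence somebody is available to every player. Let $\pi(i)=\pi_\mu(i)$ be the player whom $i$ likes best among those available to $i$. Call $i$ \emph{active} if $\pi(i)\ne\mu(i)$. In that case $(i,\pi(i))$ is the \emph{optimal blocking pair} of $i$, and we say that $i$ \emph{moves} when this pair is satisfied. Inactive players belong to no blocking pair. A blocking pair $(i,j)$ is \emph{mutually optimal} if $\pi(i)=j$ and $\pi(j)=i$. A matching with no mutually optimal blocking pair is \emph{quiet}.

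\begin{defin}[Frictionless process]
A \emph{priority step} satisfies a mutually optimal blocking pair. A \emph{free step} is a move of an active player at a quiet matching. A \emph{frictionless path} is a sequence of such steps. A \emph{frictionless process with bias $\kappa\ge1$} takes a priority step whenever possible and stops at stable matchings. At any other matching it takes a free step, choosing the mover at random so that no active player is more than $\kappa$ times as likely as another. Subject to this, its choices may depend on the scores and on the history in any way.
\end{defin}

The unperturbed process of Schipper and Zhang (2025) makes all choices uniformly, so it has bias one. Their process $P^\varepsilon$ adds a friction $\varepsilon\in(0,1)$, which gives every optimal blocking pair a positive probability at every matching. Ackermann et al.\ (2011) proved that from every matching some sequence of optimal blocking pairs leads to a stable matching. Therefore $P^\varepsilon$ converges almost surely in every market.

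\subsection{A Permanent Cycle}

\noindent\textbf{Example 1 (Schipper and Zhang, 2025, Example 2)} The rank order lists are
\[
\begin{array}{ll@{\qquad\qquad}ll}
m_1: & w_2,w_4,w_3,w_1 & w_1: & m_1,m_2,m_4,m_3\\
m_2: & w_4,w_2,w_1,w_3 & w_2: & m_4,m_3,m_2,m_1\\
m_3: & w_1,w_3,w_2,w_4 & w_3: & m_2,m_1,m_3,m_4\\
m_4: & w_3,w_1,w_4,w_2 & w_4: & m_3,m_4,m_1,m_2
\end{array}
\]
Table~\ref{tab:cycle} shows a frictionless path from the empty matching. Rows 0 and 1 are quiet. Every later row has exactly one mutually optimal blocking pair, and row 12 leads back to row 5. Rows 5 to 12 are the cycle of Schipper and Zhang. We will need the additional fact that two free steps from the empty matching make this cycle inevitable. \hfill$\Box$

\begin{table}[ht]
\centering
\begin{tabular}{rcccl}
\toprule
Row & Partners of $m_1,\dots,m_4$ & $\pi(m_1),\dots,\pi(m_4)$ & $\pi(w_1),\dots,\pi(w_4)$ & Next step\\
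\midrule
0 & -- -- -- -- & 2 4 1 3 & 1 4 2 3 & $w_4$ moves\\
1 & -- -- 4 -- & 2 2 1 3 & 1 4 2 3 & $m_2$ moves\\
2 & -- 2 4 -- & 3 2 1 3 & 1 4 1 3 & $(m_1,w_3)$\\
3 & 3 2 4 -- & 3 2 1 1 & 4 4 1 3 & $(m_4,w_1)$\\
4 & 3 2 4 1 & 3 2 2 1 & 4 3 1 3 & $(m_3,w_2)$\\
\midrule
5 & 3 -- 2 1 & 4 4 2 1 & 2 3 2 1 & $(m_1,w_4)$\\
6 & 4 -- 2 1 & 4 1 3 3 & 2 3 2 1 & $(m_2,w_1)$\\
7 & 4 1 2 -- & 4 1 3 3 & 2 4 3 4 & $(m_3,w_3)$\\
8 & 4 1 3 -- & 2 2 3 4 & 2 4 3 4 & $(m_4,w_4)$\\
9 & -- 1 3 4 & 2 2 3 4 & 1 2 1 4 & $(m_2,w_2)$\\
10 & -- 2 3 4 & 3 2 1 1 & 1 2 1 4 & $(m_1,w_3)$\\
11 & 3 2 -- 4 & 3 2 1 1 & 4 3 1 3 & $(m_4,w_1)$\\
12 & 3 2 -- 1 & 4 4 2 1 & 4 3 1 3 & $(m_3,w_2)$\\
\bottomrule
\end{tabular}
\caption{Entering the cycle. Entries are indices of players; a dash marks a single man.\label{tab:cycle}}
\end{table}

\subsection{Permanent Cycles Are Typical}

\begin{ass}[Random preferences]\label{ass}
The scores are independent and atomless. For a constant $K\ge1$, all $i,j$ on opposite sides, and all $0\le t\le n$,
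\[
\frac{t}{Kn}\le \Pr[X_i(j)\le t]\le\frac{Kt}{n}.
\]
\end{ass}

The case $K=1$ is the uniform distribution over preference profiles. The assumption also covers logit utilities $U_i(j)=v_{ij}+\xi_{ij}$, where the $\xi_{ij}$ are independent standard Gumbel variables and the $v_{ij}$ are arbitrary numbers bounded in absolute value by a constant. Indeed, $X_i(j)=ne^{-U_i(j)}$ is then exponential with rate $e^{v_{ij}}/n$.

We reserve ``with high probability'' (w.h.p.) for properties of the scores whose probability tends to one as $n\to\infty$. Probabilities about the process are conditional on the scores.

\begin{thm}\label{thm:main}
For all $K,\kappa\ge1$ and $\alpha>0$ there is $c>0$ such that w.h.p.\ the following holds. For every frictionless process with bias $\kappa$ and every initial matching with at least $\alpha n^2$ blocking pairs, with probability at least $1-e^{-cn}$:
\begin{itemize}
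\item[(i)] Every matching that the process ever visits has at least $cn^2$ blocking pairs. In particular, the process never reaches a stable matching.
\item[(ii)] The process takes at most $\exp(n^{1-c})$ free steps.
\item[(iii)] After the last free step, only $O(n^{5/6})$ players ever change partners, and a fixed set of at least $cn^2$ pairs block at every date.
\end{itemize}
\end{thm}

For a suitable $\alpha$, the hypothesis on the initial matching holds for every matching with a positive fraction of singles, including the empty matching. It also holds w.h.p.\ for any matching chosen independently of the scores, as the proof of Corollary~\ref{cor:shock} shows.

\section{Large Random Markets\label{sec:random}}

Throughout, $n$ is large. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on fixed parameters, never on a matching or a set of players. Let $G_\ell$ be the directed graph with an arc $i\to j$ whenever $X_i(j)\le\ell$. Write $N_\ell(A)$ for the set of out-neighbors of $A$ in $G_\ell$.

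\begin{lem}\label{lem:basic}
Fix $\delta\in(0,1)$. W.h.p., for all $\ell\in[\log^2n,n]$:
\begin{itemize}
\item[(a)] All in-degrees and out-degrees of $G_\ell$ are $O(\ell)$, and $G_\ell$ has $O(\ell^2)$ two-cycles. These constants depend only on $K$.
\item[(b)] Let $B$ be any set of at least $\delta n$ players on one side. For all but $O(n/\ell)$ players $i$ on the other side, there are $\Omega(\ell)$ players $j\in B$ with $X_i(j)\le\ell$ and $X_j(i)\le\delta n$.
\end{itemize}
\end{lem}

\begin{pf}
It suffices to treat integers $\ell$. The quantities in (a) are sums of independent indicators with means at most $K\ell$ and $K^2\ell^2$. Chernoff's bound and a union bound give (a).

For (b), put $\beta=\delta^2/K^2$ and fix $B$ and $\ell$. The number of suitable $j$ for a given $i$ is a sum of independent indicators with mean at least $\beta\ell$. It is below $\beta\ell/2$ with probability at most $e^{-\beta\ell/8}$, independently over $i$. The probability that this happens for at least $16n/(\beta\ell)$ players is at most $2^ne^{-2n}$. There are at most $2n2^n$ choices of $B$ and $\ell$, and $4<e^2$.
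\end{pf}

Call a function $\rho$ from the players to $[0,\infty]$ \emph{light} if, for every $\ell\in[\log^2n,n]$, all but $O(n/\ell)$ players have $\rho(i)\le\ell$. Let $H(\rho)$ have an arc $i\to j$ between opposite sides whenever $X_i(j)\le\rho(i)$. The next two lemmas are deterministic consequences of the properties in Lemma~\ref{lem:basic}.

\begin{lem}\label{lem:light}
Let $\rho$ be light.
(a) For fixed $\gamma\in(0,1/2)$, a set of $O(n^{1-2\gamma})$ players has $O(n^{1-\gamma})$ in-neighbors in $H(\rho)$.
(b) Only $O(n^{5/6})$ players lie on two-cycles of $H(\rho)$.
\end{lem}

\begin{pf}
(a) An in-neighbor $i$ either has $\rho(i)>n^\gamma$ or is an in-neighbor in $G_{n^\gamma}$. Each kind numbers $O(n^{1-\gamma})$.

(b) The set $\{i:\rho(i)>n^{1/3}\}$ has $O(n^{2/3})$ members and, by (a), $O(n^{5/6})$ in-neighbors. A two-cycle that avoids this set is one of the $O(n^{2/3})$ two-cycles of $G_{n^{1/3}}$.
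\end{pf}

\begin{defin}[Loose matching]
A matching is \emph{$\delta$-loose} if there is a set $B$, containing at least $\delta n$ players from each side, all of whose members have current score above $\delta n$. We call $B$ a \emph{witness}.
\end{defin}

At a $\delta$-loose matching, Lemma~\ref{lem:basic}(b) shows that
\begin{equation}\label{eq:avail}
\text{all but $O(n/\ell)$ players $i$ have $\Omega(\ell)$ available players in $N_\ell(i)$}\qquad(\log^2n\le\ell\le n).
\end{equation}

\begin{lem}\label{lem:loose}
\begin{itemize}
\item[(a)] A matching with at least $\alpha n^2$ blocking pairs is $\delta_0$-loose, for some $\delta_0=\delta_0(\alpha,K)>0$.
\item[(b)] Consider all $\delta$-loose matchings with a given witness $B$. One set of $\Omega(n^2)$ pairs blocks all of them. At each of them, all but $O(1)$ of the players with current score above $\delta n$ are active. One set $Z(B)$ of $O(n^{5/6})$ players contains every two-cycle of $\pi$ at all of them.
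\item[(c)] Consider a finite or infinite frictionless path that starts at a $2\delta$-loose matching and has at most $\delta n/2$ free steps. Only $O(n^{5/6})$ players belong to pairs satisfied in its priority steps. All its matchings are $\delta$-loose with a common witness.
\end{itemize}
\end{lem}

\begin{pf}
(a) Suppose that on one side fewer than $\delta_0n$ players have current score above $\delta_0n$. By Lemma~\ref{lem:basic}(a) there are at most $\delta_0n^2+n\cdot O(\delta_0n)$ blocking pairs. Choose $\delta_0$ so that this is less than $\alpha n^2$.

(b) Apply Lemma~\ref{lem:basic}(b) with $\ell=\delta n$. For all but $O(1)$ players $i$, there are $\Omega(n)$ players $j\in B$ with $X_i(j),X_j(i)\le\delta n$. These pairs block whenever $B$ is a witness and the current score of $i$ exceeds $\delta n$, in particular when $i\in B$. This proves the first two assertions. Next let
\[
\rho(i)=\min\{X_i(j): j\in B \text{ on the other side},\ X_j(i)\le\delta n\},
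\]
with $\min\emptyset=\infty$. This function is light by Lemma~\ref{lem:basic}(b). Every arc $i\to\pi(i)$ belongs to $H(\rho)$ whenever $B$ is a witness. Apply Lemma~\ref{lem:light}(b).

(c) Take an initial segment of the path in which at most $\delta n/2$ players have taken part in priority steps. Let $B$ consist of the players who started with score above $2\delta n$ and have belonged to no satisfied pair. It contains at least $\delta n$ players per side and is a witness throughout the segment. By (b), only $O(n^{5/6})$ players have taken part in priority steps. This number grows by at most two per step, so it can never pass $\delta n/2$. The argument therefore applies to the whole path.
\end{pf}

\section{Stability Is Far Away\label{sec:far}}

\begin{prop}\label{prop:far}
For every $\delta_0\in(0,1)$ there are $\delta,c_1>0$ such that w.h.p.\ the following holds. Start any frictionless process with bias $\kappa$ at any $\delta_0$-loose matching. With probability at least $1-e^{-c_1n}$, every matching visited while at most $e^{c_1n}$ free steps have been taken is $2\delta$-loose.
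\end{prop}

\begin{pf}
Put $\sigma=\frac15\min\{\delta_0^2,(8\kappa)^{-3}\}$ and $J=\lceil8/\sigma\rceil$. Choose $\lambda\in(0,\delta_0]$ with $(K^2\lambda)^{1/J^2}\le1/8$, and put $\delta=\frac12\min\{\sigma,\lambda^J\}$. Measure the discontent of player $i$ by
\[
f(i)=\tfrac1J\,\bigl|\{k\in\{1,\dots,J\}: X_i(\mu(i))>\lambda^kn\}\bigr|\in[0,1].
\]
Singles have $f=1$. Let $F(\mu)$ be the average of $f$ over the men times its average over the women. Initially $F\ge\delta_0^2\ge3\sigma$. If $F\ge\sigma$, then at least $\sigma n$ players per side have $f>0$, so the matching is $2\delta$-loose. Call an active player $i$ \emph{steep} if a move by $i$ would lower $f(\pi(i))$ by more than $1/J$.

\medskip
\noindent\textbf{Claim 1:} W.h.p., at every matching at most $n/J$ players per side are steep.

Fix $k<J$ and a set $B$ of players on one side. Call a player $i$ on the other side \emph{$(B,k)$-special} if the set $\{j\in B:X_j(i)\le\lambda^kn\}$ is nonempty and the member $j$ whom $i$ likes best satisfies $X_j(i)\le\lambda^{k+1}n$. Conditional on this set and on the scores $X_i(\cdot)$, the probability of being special is at most $K^2\lambda$. Different players $i$ are special independently. Hence at least $n/J^2$ of them are special with probability at most $2^n(K^2\lambda)^{n/J^2}\le4^{-n}$. There are at most $2J2^n$ pairs $(B,k)$, so w.h.p.\ this happens for none.

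Now let $i$ be steep. For some $k<J$, the player $\pi(i)$ has current score above $\lambda^kn$ and gives $i$ a score of at most $\lambda^{k+1}n$. Let $B_k$ be the set of players on the side of $\pi(i)$ with current score above $\lambda^kn$. Every $j\in B_k$ with $X_j(i)\le\lambda^kn$ is available to $i$, so $i$ is $(B_k,k)$-special. Summing over $k$ proves the claim.

\medskip
Put $T=\lfloor\delta n/10\rfloor$ and cut the run into \emph{windows}, each ending with its $T$th free step. The last window may never end. Consider a window that starts with $F\ge3\sigma$. Set $g(i)=1$ if $i$ has already belonged to a pair satisfied in a priority step of this window, and $g(i)=f(i)$ otherwise. Let $u$ and $v$ be the averages of $g$ over the men and over the women, and let $y=uv$. By Lemma~\ref{lem:loose}(c),
\[
F\le y\le F+o(1)\quad\text{throughout the window.}
\]
Priority steps never lower $y$. In a free step, on each side $g$ falls for at most one player and rises for at most one. So $u$ and $v$ change by at most $1/n$ each, and $y$ by at most $2/n$. Between any two dates in the window, $y$ thus falls by at most $2T/n\le\sigma/10$. In particular $F\ge\sigma$ throughout the window.

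\medskip
\noindent\textbf{Claim 2:} At a free step with $y\le5\sigma$, the conditional expected change of $y$ is at least $\sigma/(2n)$.

Each active player moves with a probability in $[p,\kappa p]$, for some $p\ge1/(2\kappa n)$. Let $a_Mn$ and $a_Wn$ be the numbers of men and of women who are both matched and active. Consider the effect of the possible moves on the men's total $nu$.

A man $m$ who moves loses at most $g(m)$. These losses sum to at most $nu$. If a woman $w$ moves, then $\pi(w)$ loses at most $1/J$, or at most $1$ if she is steep. By Claim 1 these losses sum to at most $2n/J$. If she was matched, her former partner gains $1-g(\mu(w))$. These gains sum to at least $(a_W-u)n$. All other effects are nonnegative. Therefore
\[
\mathbb E[\Delta u]\ge p\,(a_W-2\kappa u-2\kappa/J),
\qquad\text{and likewise}\qquad
\mathbb E[\Delta v]\ge p\,(a_M-2\kappa v-2\kappa/J).
\]

By symmetry assume $u\le v$. Each side has at most $un$ singles. At least $(v-o(1))n$ women have $f>0$, and by Lemma~\ref{lem:loose}(b) all but $O(1)$ of them are active. Hence $a_W\ge v-u-o(1)$. A couple with two inactive members is a two-cycle of $\pi$, so the same lemma gives $a_M+a_W\ge1-u-o(1)$. It follows that
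\[
va_W+ua_M=u(a_M+a_W)+(v-u)a_W\ge u+v^2-2y-o(1).
\]
Either $u\ge y^{2/3}$ or $v\ge y^{1/3}$. Since $y\le(8\kappa)^{-3}$, this gives $u+v^2\ge y^{2/3}\ge8\kappa y$. Finally $|\Delta u\,\Delta v|\le n^{-2}=o(p)$. Altogether,
\[
\mathbb E[\Delta y]\ge p\,\bigl(8\kappa y-2y-4\kappa y-4\kappa/J-o(1)\bigr)\ge p\kappa\sigma\ge\frac{\sigma}{2n},
\]
where we used $y\ge\sigma$ and $4/J\le\sigma/2$. This proves the claim.

\medskip
If $y$ exceeds $5\sigma$ at some date in the window, the window cannot end with $F<3\sigma$. For the other case, apply the Azuma--Hoeffding inequality to the $T$ changes of $y$ at free steps, replacing a change by $\sigma/(2n)$ if that step never occurs or starts with $y>5\sigma$. Except with probability $e^{-\Omega(n)}$, their sum is at least $\sigma T/(4n)=\Omega(1)$, which exceeds the gap $o(1)$ between $y$ and $F$. So a window that starts with $F\ge3\sigma$ ends with $F<3\sigma$ with conditional probability $e^{-\Omega(n)}$. A union bound over the first $e^{c_1n}$ windows, with $c_1$ small, completes the proof.
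\end{pf}

In words, when most players on one side are content, moves on the other side abandon content partners, and the players who receive the offers gain too little to make up for it. Priority steps cannot offset this because they keep involving the same few players.

\section{A Permanent Cycle Is Nearby\label{sec:near}}

We now construct a short frictionless path from any quiet loose matching into a permanent cycle. The difficulty is that a free step may create a mutually optimal blocking pair, and the priority steps that follow could undo our work. We therefore keep the matching quiet until the cycle is ready to start.

Fix $q=10^6$, and let $L$ be the power of two with $n^{3/q}\le L<2n^{3/q}$. We make no attempt to optimize exponents. Quietness will be checked with the following lemma.

\begin{lem}\label{lem:quiet}
Let $\mu$ be quiet, and let $\nu$ arise from $\mu$ by successively satisfying blocking pairs whose members all lie in a set $V$. If $(i,j)$ is a mutually optimal blocking pair at $\nu$, then $V$ contains one of $i$, $j$, $\pi_\mu(i)$, $\pi_\mu(j)$.
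\end{lem}

\begin{pf}
Suppose not. Then $\pi_\mu(i)$ is still available to $i$ at $\nu$. So $i$ weakly prefers $j$ to $\pi_\mu(i)$, and hence to $\mu(i)$. The same holds with $i$ and $j$ exchanged. Thus $i$ and $j$ are available to each other at $\mu$, which forces $\pi_\mu(i)=j$ and $\pi_\mu(j)=i$. As $\mu$ is quiet, they are a couple at $\mu$. As neither lies in $V$, they are still a couple at $\nu$, a contradiction.
\end{pf}

\subsection{Giving Everybody Good Options}

Call a matching \emph{rich} if it is quiet and every player $i$ has at least $\log_2n$ available players in $N_L(i)$. At a loose matching, \eqref{eq:avail} provides such options for most players. We must remove all exceptions.

For sets of players $A$ and $Y$, delete from $G_L$ all arcs leaving $A$. Let $\Gamma(A,Y)$ be the set of players who, in the remaining graph, are within distance four of $Y$ or of a two-cycle. Distance ignores the direction of arcs.

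\begin{lem}\label{lem:expand}
W.h.p., for every integer $\ell\in[n^{1/(2q)},L]$ and every nonempty set $A$ of players on one side with $h:=|A|\ell\le n$:
\begin{itemize}
\item[(a)] $|N_\ell(A)|\ge h/(4K)$.
\item[(b)] Put $t=(n\log^2n)/h$. For every set $D$ with $|D|\le h/\log^5n$, at most $h/\log n$ members of $N_\ell(A)$ have an arc of $G_t$ into $D$.
\item[(c)] For every set $Y$ with $|Y|\le|A|\log^4n$ and $|\Gamma(A,Y)|\le n^{0.97}$, at most $h/\log n$ members of $N_\ell(A)$ lie in $\Gamma(A,Y)$.
\end{itemize}
\end{lem}

\begin{pf}
Fix $\ell$, $A$, $D$ and $Y$. The players on the other side belong to $N_\ell(A)$ independently, each with probability at least $1-e^{-h/(Kn)}\ge h/(2Kn)$ and at most $Kh/n$. So (a) fails with probability $e^{-\Omega(h)}$.

Membership in $N_\ell(A)$ is independent of a player's own scores. The count in (b) is therefore a sum of independent indicators with mean at most $n(Kh/n)(K|D|t/n)\le K^2h/\log^3n$. For (c), condition on the scores assigned by players outside $A$, which determine $\Gamma(A,Y)$. If $|\Gamma(A,Y)|\le n^{0.97}$, the count is a sum of independent indicators with mean at most $Khn^{-0.03}$. By Chernoff's bound, (b) and (c) each fail with probability at most $2^{-h/\log n}$.

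Given $\ell$ and $|A|$, there are $\exp(O(h/\log^4n))$ choices of $A$, $D$ and $Y$. There are at most $n^2$ choices of $\ell$ and $|A|$, and $h\ge n^{1/(2q)}$. A union bound completes the proof.
\end{pf}

\begin{prop}\label{prop:rich}
Fix $\delta>0$. W.h.p., from every quiet $2\delta$-loose matching, some frictionless path of at most $n^{1-1/(3q)}$ steps, all of them free, leads to a rich matching.
\end{prop}

\begin{pf}
Call $1,2,4,\dots,L$ the \emph{scales}. Let $s_\ell(i)$ be the number of players in $N_\ell(i)$ who are available to $i$. Define the potential
\[
\Phi=\sum_{i}\sum_{\text{scales }\ell}\omega(i,\ell),\qquad \omega(i,\ell)=\ell^q\,2^{-s_\ell(i)}.
\]
Always $\Phi=O(n^4)$. Since $L^q\ge n^3$, a quiet matching with $\Phi\le n^2$ is rich.

\medskip
\noindent\textbf{Claim:} Let $\mu$ be quiet and $\delta$-loose with $\Phi>n^2$. Then one or two free steps lead to a quiet matching and lower $\Phi$ by at least $\Phi\, n^{1/(2q)}/(4n\log^3n)$.

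\medskip
The proposition follows by applying the claim $O(n^{1-1/(2q)}\log^4n)$ times. This takes fewer than $\delta n$ steps, so all matchings on the way are $\delta$-loose. In the proof of the claim, all quantities refer to $\mu$ unless stated otherwise. The plan is to find a suitable player $j_0$ and make this player single, using only $j_1=\pi(j_0)$ and $j_2=\pi(j_1)$.

\medskip
\emph{Step 1: Candidates.} The terms $\omega(i,\ell)\le\sqrt n$ contribute less than $\Phi/2$. Every other term has $\ell\ge n^{1/(2q)}$ and $s_\ell(i)=O(\log n)$. Group these terms by the side of $i$, by $\ell$, and by $s_\ell(i)$. There are $O(\log^2n)$ groups, so one of them contributes $\Omega(\Phi/\log^2n)$. From now on, $\ell$ is its scale and $\omega\le\ell^q$ is the common value of its terms. By \eqref{eq:avail} the group has $O(n/\ell)$ players. Keeping a constant fraction of them, we obtain a nonempty set $A$ with
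\begin{equation}\label{eq:A}
h:=|A|\ell\le n,\qquad \Phi\le|A|\,\omega\log^3n.
\end{equation}
Call $j_0$ a \emph{candidate} if, for some $a\in A$, it lies in $N_\ell(a)$ and is not available to $a$. All but $O(|A|\log n)=o(h)$ members of $N_\ell(A)$ are candidates. By Lemma~\ref{lem:expand}(a) there are $\Omega(h)$ candidates. The next two steps discard $o(h)$ of them.

\medskip
\emph{Step 2: Avoiding players on whom others depend.} Let the \emph{load} of $j$ be the sum of $\omega(i,k)$ over all players $i$ and scales $k$ such that $j$ is counted in $s_k(i)$. The total load is $\sum_{i,k}s_k(i)\omega(i,k)$. Terms with $\omega(i,k)>1$ have $s_k(i)=O(\log n)$, and the others contribute $O(n^2\log n)$. So the total load is $O(\Phi\log n)$. By \eqref{eq:A}, the set $D_0$ of players with load above $\omega/8$ has size $O(|A|\log^4n)$.

Let $D=D_0\cup\pi^{-1}(D_0)$, and choose the scale $\ell'$ with $\log^{10}n\le\ell/\ell'<2\log^{10}n$. A player $i\in\pi^{-1}(D_0)$ either has an arc of $G_{\ell'}$ into $D_0$ or has $s_{\ell'}(i)=0$. There are $O(\ell'|D_0|)=O(h/\log^6n)$ players of the first kind. The number of the second kind is at most
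\[
\Phi/(\ell')^q\le|A|\,(\ell/\ell')^q\log^3n=|A|\log^{O(1)}n.
\]
Since $\ell\ge n^{1/(2q)}$, we get $|D|\le h/\log^5n$.

Let $t$ be as in Lemma~\ref{lem:expand}(b). A candidate $j_0$ with $\pi(j_0)\in D$ either has an arc of $G_t$ into $D$ or has no available player in $N_t(j_0)$. By that lemma and \eqref{eq:avail}, there are at most $h/\log n+O(n/t)=o(h)$ such candidates. Discard them. For the remaining candidates, $j_1,j_2\notin D_0$.

\medskip
\emph{Step 3: Avoiding mutually optimal pairs.} Let $\rho(i)$ be the score that $i$ gives to the second best player available to $i$, or $\infty$ if there is none. By \eqref{eq:avail}, $\rho$ is light. Every arc $i\to\pi(i)$ belongs to $H=H(\rho)$. Let $Z$ be the set of players on two-cycles of $H$. Call $j_0$ \emph{exposed} if one of $j_0,j_1,j_2$ lies in $Z\cup\pi(Z)$. We show that $o(h)$ candidates are exposed.

By Lemma~\ref{lem:light}(b), $|Z\cup\pi(Z)|=O(n^{5/6})$. Applying Lemma~\ref{lem:light}(a) twice shows that $O(n^{23/24})$ players are exposed. This is $o(h)$ if $h\ge n^{0.96}$.

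Suppose $h<n^{0.96}$, and let $E=\{i:\rho(i)>L\}$. Each $i\in E$ has $\omega(i,L)\ge L^q/2\ge\omega/2$. By \eqref{eq:A}, $|E|\le2|A|\log^3n$. Put $Y=A\cup E\cup\pi(A\cup E)$. Then $|Y|\le|A|\log^4n\le h$, and Lemma~\ref{lem:basic}(a) gives
\[
|\Gamma(A,Y)|=O\bigl((|Y|+L^2)L^4\bigr)\le n^{0.97}.
\]
By Lemma~\ref{lem:expand}(c), it suffices to show that every exposed $j_0$ lies in $\Gamma(A,Y)$.

Walk from $j_0$ along at most two arcs of $\pi$ to a member of $Z\cup\pi(Z)$. If this member is not in $Z$, it equals $\pi(z)$ for some $z\in Z$, and we step back to $z$. From the member of $Z$ now reached, take one arc along a two-cycle of $H$. The walk has at most four arcs. Stop it early if it meets $Y$. Each arc used has its tail outside $A\cup E$. For the backward arc, this holds because $z\in A\cup E$ would imply $\pi(z)\in Y$. Every arc of $H$ with its tail outside $A\cup E$ belongs to the graph that defines $\Gamma(A,Y)$. So the walk lies in that graph, and it ends in $Y$ or on a two-cycle of that graph. Hence $j_0\in\Gamma(A,Y)$. Discard the exposed candidates.

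\medskip
\emph{Step 4: The moves.} Choose a remaining candidate $j_0$. Since $j_0\notin Z$, we have $j_2\ne j_0$. First let $j_0$ move to $j_1$, unless they are already a couple. This does not change the set of players available to $j_1$: on the side of $j_0$ it affects only $j_0$ and the former partner of $j_1$, and both are available to $j_1$ before and after. Next let $j_1$ move, necessarily to $j_2$. Now $j_0$ is single.

Let $\nu$ be either of the matchings produced. On each side, at most one player has a lower current score at $\nu$ than at $\mu$. So every player has lost at most one available player, and every arc $i\to\pi_\nu(i)$ lies in $H$. A mutually optimal blocking pair at $\nu$ would thus lie in $Z$. By Lemma~\ref{lem:quiet} with $V=\{j_0,j_1,j_2\}$, the player $j_0$ would then be exposed. Hence $\nu$ is quiet, and the moves are free steps.

At the end, only $j_1$ and $j_2$ can have lower current scores than at $\mu$. They are on opposite sides, so each term of $\Phi$ loses at most one available player, which doubles it. These losses raise $\Phi$ by at most the sum of the loads of $j_1$ and $j_2$, which is at most $\omega/4$. On the other hand, $j_0$ is newly counted in $s_\ell(a)$ for some $a\in A$. This halves a term whose value, after the losses, is at least $\omega$. So $\Phi$ falls by at least $\omega/4$. By \eqref{eq:A}, $\omega\ge\Phi\ell/(n\log^3n)$, and the claim follows.
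\end{pf}

\subsection{Isolating Eight Players}

Put $r=n^{0.98}$ and $b=2K^2$. A \emph{copy} is a set $S$ of four men and four women, labeled as in Example 1, in which each member gives a score in $(b^{k-1}r,b^kr]$ to his or her $k$th choice in the example, for $k=1,\dots,4$. Its \emph{rivals} are the players in $R=N_{b^4r}(S)\setminus S$. Thus the members of $S$ prefer one another to all outsiders except possibly rivals. Note that $N_L(S)\subseteq R$. Define
\[
V=S\cup R\cup N_L(R),\qquad V_i=S\cup R\cup N_L(R\setminus\{i\}).
\]

\begin{lem}\label{lem:copy}
W.h.p.\ there is a copy with the following properties.
\begin{itemize}
\item[(a)] $|R|=O(r)$, and no arc of $G_L$ leads from $R$ to $S$.
\item[(b)] If $i$ lies on a two-cycle of $G_L$, then $\{i\}\cup N_L(i)$ is disjoint from $V$.
\item[(c)] The arcs of $G_L$ leaving rivals form, ignoring directions, a forest with at most $100$ rivals in each tree.
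\item[(d)] $|N_L(i)\cap V_i|\le100$ for every $i\notin S$.
\end{itemize}
\end{lem}

\begin{pf}
Fix $\lfloor n/4\rfloor$ disjoint labeled groups of four men and four women. A score falls in a prescribed interval $(b^{k-1}r,b^kr]$ with probability at least $b^kr/(Kn)-Kb^{k-1}r/n\ge r/n$. So the groups are copies independently, each with probability at least $(r/n)^{32}=n^{-0.64}$. The expected number of copies tends to infinity, and w.h.p.\ the actual number is at least half of it. By Markov's inequality, it suffices to show that a group, conditional on being a copy, violates (a)--(d) with probability $o(1)$, uniformly over the groups.

Condition on all scores assigned by members of $S$. With conditional probability $1-o(1)$ they give $|R|=O(r)$, which we now assume. The arcs of $G_L$ leaving the other players remain independent, each with probability at most $KL/n$. The expected number of arcs from $R$ to $S$ is $O(rL/n)=o(1)$. This gives (a).

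Consider a connected pattern with $k$ players and $e\le200$ arcs of $G_L$, none leaving $S$, in which $g$ specified players must lie in $S\cup R$. The number of such patterns is bounded. The expected number of occurrences of each is
\[
O\bigl(n^{k-g}r^g(L/n)^e\bigr)=O\bigl(n^{k-e-0.02g}L^{200}\bigr).
\]
This is $o(1)$ if $g\ge1$ and the pattern contains a cycle, where two-cycles count as cycles. It is also $o(1)$ if $g\ge101$. So we may assume that no pattern of either type occurs.

By (a), no member of $S$ lies on a two-cycle of $G_L$. A violation of (b) would therefore give a pattern of the first type with at most four arcs. In the graph of (c), every arc has a rival as an endpoint. A component with more than $100$ rivals would contain a tree with $101$ rivals and at most $200$ arcs, obtained by repeatedly attaching a nearest rival. In a component with at most $100$ rivals, a cycle would have at most $200$ arcs. Both are excluded, which gives (c).

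Finally, $V_i$ does not depend on the scores assigned by $i\notin S$. With probability $1-o(1)$, all these sets have size $O(rL)$. The probability that $i$ has $101$ arcs into a given set of that size is $O((rL^2/n)^{101})=o(1/n)$. A union bound gives (d).
\end{pf}

\begin{prop}\label{prop:trap}
W.h.p., from every rich matching there is an infinite frictionless path of the following form. It begins with at most $n^{0.99}$ free steps. From then on, every matching has exactly one mutually optimal blocking pair, and the path eventually repeats a cycle of eight matchings.
\end{prop}

\begin{pf}
Take a copy as in Lemma~\ref{lem:copy}. The path has three phases.
\begin{enumerate}
\item Go through the members of $S$ once, letting each move if active. Then let each rival who is matched to a member of $S$ move.
\item As long as some rival has current score above $L$, let such a rival move.
\item Follow Table~\ref{tab:cycle} within $S$.
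\end{enumerate}
We show by induction that, at every matching along the way,
\begin{equation}\label{eq:inv}
\pi(i)\in N_L(i)\ \text{ for } i\notin S,\qquad\qquad \pi(i)\in S\cup R\ \text{ for } i\in S.
\end{equation}
Suppose that \eqref{eq:inv} held at all earlier matchings. Then each pair satisfied so far lies in $S\cup R$, or consists of a rival and one of that rival's out-neighbors in $G_L$. Let $i\notin S$. By richness and Lemma~\ref{lem:copy}(d), some $j\in N_L(i)\setminus V_i$ was available to $i$ at the start. The only satisfied pair that can have contained $j$ is $(i,j)$. So $j$ is still available to $i$, which is the first half of \eqref{eq:inv}. By Lemma~\ref{lem:copy}(a), it follows that rivals never move to members of $S$, and that the rivals told to move are indeed active.

Phase 1 has at most $16$ steps. By richness, $\pi(i)\in N_L(i)\subseteq R$ for all $i\in S$ during this phase. After its first part every member of $S$ is single or matched to a rival, and after its second part all are single. From then on no member of $S$ is matched to an outsider. Hence some member of $S$ is available to each $i\in S$, which gives the second half of \eqref{eq:inv}.

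Next we show that no outsider ever belongs to a mutually optimal blocking pair. If such a pair had one member in $S$, the other would by \eqref{eq:inv} be a rival with an arc of $G_L$ into $S$. This contradicts Lemma~\ref{lem:copy}(a). If both members were outside $S$, they would form a two-cycle of $G_L$. By Lemma~\ref{lem:copy}(b), neither they nor their initial images under $\pi$ would lie in $V$. This contradicts Lemma~\ref{lem:quiet}, since all satisfied pairs lie in $V$.

In Phase 1 there is no mutually optimal pair within $S$ either, because $\pi(S)\subseteq R$. In Phase 2 the members of $S$ are single, so $\pi$ sends each of them to a rival or to his or her first choice in Example 1. No two players in the example are each other's first choice. Thus all matchings in Phases 1 and 2 are quiet, and all steps in these phases are free.

We now bound the length of Phase 2. Each step satisfies an edge of the forest in Lemma~\ref{lem:copy}(c). The edges of a tree can be numbered so that, at every player, more preferred edges have higher numbers. To see this, add the edges one leaf at a time; only one player's preferences constrain the position of a new edge in the order. Give edge number $k$ the weight $2^k$. Satisfying an edge removes from the matching at most two edges of the tree, with distinct lower numbers, so the total weight of the matched edges of the tree rises. Steps in other trees do not affect this weight. The number of steps in a tree is therefore at most the number of its matchings, which is $O(L^{100})$. Hence Phase 2 has $O(rL^{100})=o(n^{0.99})$ steps.

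After Phase 2, every rival has current score at most $L$. By Lemma~\ref{lem:copy}(a), no rival is available to a member of $S$, and steps within $S$ do not change this. So on $S$ the map $\pi$ is that of Example 1, starting from the empty matching. After the two free steps of Table~\ref{tab:cycle}, the whole market has exactly one mutually optimal blocking pair at every date.
\end{pf}

The eight players need not like one another much: each prefers on the order of $n^{0.98}$ outsiders to all possible partners in the copy. They are isolated by the current matching of the outsiders, and their cycling keeps that matching in place.

\subsection{The Cycle Comes First}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Take $\delta_0$ from Lemma~\ref{lem:loose}(a), and take $\delta$ and $c_1$ from Proposition~\ref{prop:far}. Fix scores for which all the preceding results hold. Put
\[
N=\lceil2n^{1-1/(3q)}\rceil,\qquad p=(2\kappa n)^{-N}.
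\]
Suppose that the process is at a quiet $2\delta$-loose matching. Propositions~\ref{prop:rich} and~\ref{prop:trap} give at most $N$ free steps after which every step is a forced priority step. Each of these free steps is chosen with probability at least $1/(2\kappa n)$. So, whatever the history, with probability at least $p$ the process takes at most $N$ further free steps.

Divide the free steps into consecutive blocks of $N+1$. Each block starts at a quiet matching. If that matching is $2\delta$-loose, the block is completed with conditional probability at most $1-p$. The probability that the first $\lceil n/p\rceil$ blocks all start at $2\delta$-loose matchings and are all completed is thus at most $e^{-n}$. The number of free steps in these blocks is
\[
(N+1)\lceil n/p\rceil\le\exp\bigl(n^{1-1/(4q)}\bigr)<e^{c_1n}.
\]
Combine this with Proposition~\ref{prop:far}. With probability at least $1-e^{-n}-e^{-c_1n}$, the process takes fewer than $\exp(n^{1-1/(4q)})$ free steps in total, and every matching it ever visits is $2\delta$-loose. For small $c$ this gives (ii), and (i) follows from Lemma~\ref{lem:loose}(b).

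For (iii), apply Lemma~\ref{lem:loose}(c) to the part of the run after the last free step, or to the whole run if there is no free step. Only $O(n^{5/6})$ players belong to satisfied pairs. The only other players whose situation changes are their partners at the start of this part. All matchings in this part have a common witness, so Lemma~\ref{lem:loose}(b) gives $\Omega(n^2)$ pairs that block all of them.
\end{pf}

\section{Does the Market Recover from Unanticipated Experiences?\label{sec:shock}}

In the model of Schipper and Zhang (2025), experiences in a match make players aware of things that change their preferences, and the market then has to find a new stable matching. They show that with frictions it does. Without frictions it typically does not, even when it starts out stable and only a small share of the players is affected.

\begin{cor}\label{cor:shock}
Fix $\beta>0$ and a set containing at least $\beta n$ players from each side. Draw scores as in Assumption~\ref{ass}, and let $\mu$ be any matching chosen as a function of them, for instance a stable one. Then give the players in the set new independent scores satisfying Assumption~\ref{ass}. There is $c>0$ such that, w.h.p., every frictionless process with bias $\kappa$ started at $\mu$ reaches a stable matching of the new market with probability at most $e^{-cn}$. For every $\varepsilon\in(0,1)$, the process $P^\varepsilon$ reaches one with probability one.
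\end{cor}

\begin{pf}
The new market satisfies Assumption~\ref{ass}. Conditional on the old scores, each affected player independently has a new current score above $n/(2K)$ with probability at least $1/2$. So w.h.p.\ $\mu$ is $\delta$-loose in the new market, where $\delta=\min\{\beta/3,1/(2K)\}$. By Lemma~\ref{lem:loose}(b) it has $\Omega(n^2)$ blocking pairs. Theorem~\ref{thm:main} holds for all such matchings simultaneously, so it applies even though $\mu$ depends on the scores that were not redrawn. The statement about $P^\varepsilon$ was recalled in Section~\ref{sec:model}.
\end{pf}

To read this in terms of unawareness, suppose that the experience makes all players fully aware and changes the preferences of the affected players as above. The resulting state is absorbing, and at it pairwise common belief in blocking is the same as blocking. A self-confirming outcome is then just a stable matching of the new market. So the convergence theorem of Schipper and Zhang (2025, Proposition 4), which holds for every $\varepsilon\in(0,1)$, fails at $\varepsilon=0$ in almost every such game.

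\section{Discussion\label{sec:discussion}}

\subsection{The Role of the Assumptions}

Some restriction on the choice of free steps is necessary. Start from the empty matching in any market and let only single men move. Women only improve, so matched men are never active, and every mutually optimal blocking pair is the move of a single man. Giving these pairs priority therefore yields a frictionless path to a stable matching. It is a version of deferred acceptance (Gale and Shapley, 1962). A planner could thus avoid the cycles, while by Theorem~\ref{thm:main} a bounded bias toward either side cannot.

The theorem uses the notion of a frictionless market proposed by Schipper and Zhang, in which a mutually optimal pair has priority over all other pairs in the market. This is why a few cycling players can hold up everybody else. Our results are asymptotic, the constants are poor, and we bound the number of free steps only from above. We do not treat unbalanced markets, short preference lists, or initial matchings with $o(n^2)$ blocking pairs. In particular, we leave open how many players an experience must affect to prevent recovery.

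\subsection{Related Literature}

The first relevant strand of literature concerns paths to stability. Knuth (1976) found a cycle of blocking pairs. Roth and Vande Vate (1990) and Ackermann et al.\ (2011) showed that random choice among blocking pairs, respectively optimal blocking pairs, converges in every market. Bir\'o and Norman (2013) study such processes as Markov chains. The closest work is Schipper and Zhang (2025), to whom the frictionless process, its economic interpretation, and the cycle in Example 1 are due. To our knowledge, their example and that of Rudov (2024) were the only previous results on its failure to converge.

Ackermann et al.\ (2011) and Rudov (2024) prove exponential lower bounds on convergence times in constructed markets by comparison with a biased random walk. Rudov also reports simulations of slow convergence in random markets. Proposition~\ref{prop:far} is a drift argument in this tradition. Those results concern processes that do converge, whereas Theorem~\ref{thm:main} holds over an infinite horizon. Our isolated copy resembles Rudov's fragments, but fragments are protected by preferences alone and appear to be rare in his simulations. The weights in Proposition~\ref{prop:rich} are in the style of Erd\H{o}s and Selfridge (1973). The termination argument on trees is the lexicographic potential familiar from markets with a common ranking of pairs (see Ackermann et al., 2011).

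The second strand concerns random matching markets. Representing preferences by independent scores goes back to Knuth (1976) and Pittel (1989), and Ashlagi, Braverman, and Zhao (2023) study stable matchings under logit preferences. Chin and Michelen (2026) show that a random roommates problem typically has no stable matching. In our markets stable matchings always exist, and it is the process that fails to find them.

The third strand concerns dynamics in random games. Heinrich et al.\ (2023) show that the convergence of best responses depends strongly on the order of play. Johnston et al.\ (2023) show that, with many players, a simple adaptive dynamic converges in almost every generic game that has a pure equilibrium, although no such dynamic converges in all of them. There the counterexamples are exceptional. For frictionless matching, almost every large market is a counterexample.

\section*{References}
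\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Ackermann, H., P.~W. Goldberg, V.~S. Mirrokni, H. R\"oglin, and B. V\"ocking (2011). Uncoordinated two-sided matching markets. \emph{SIAM Journal on Computing} 40, 92--106.

Ashlagi, I., M. Braverman, and G. Zhao (2023). Welfare distribution in two-sided random matching markets. arXiv:2302.08599.

Bir\'o, P. and G. Norman (2013). Analysis of stochastic matching markets. \emph{International Journal of Game Theory} 42, 1021--1040.

Chin, B. and M. Michelen (2026). The random stable roommates problem typically has no solution. arXiv:2601.07612.

Erd\H{o}s, P. and J.~L. Selfridge (1973). On a combinatorial game. \emph{Journal of Combinatorial Theory, Series A} 14, 298--301.

Gale, D. and L.~S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

Heinrich, T., Y. Jang, L. Mungo, M. Pangallo, A. Scott, B. Tarbush, and S. Wiese (2023). Best-response dynamics, playing sequences, and convergence to equilibrium in random games. \emph{International Journal of Game Theory} 52; arXiv:2101.04222.

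Johnston, T., M. Savery, A. Scott, and B. Tarbush (2023). Game connectivity and adaptive dynamics. arXiv:2309.10609.

Knuth, D.~E. (1976). \emph{Mariages stables}. Les Presses de l'Universit\'e de Montr\'eal.

Pittel, B. (1989). The average number of stable matchings. \emph{SIAM Journal on Discrete Mathematics} 2, 530--549.

Roth, A.~E. and J.~H. Vande Vate (1990). Random paths to stability in two-sided matching. \emph{Econometrica} 58, 1475--1480.

Rudov, K. (2024). Fragile stable matchings. arXiv:2403.12183.

Schipper, B.~C. and T.~D. Zhang (2025). Matching, unanticipated experiences, divorce, flirting, rematching, etc. arXiv:2504.01280.

\endgroup

\end{document}
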